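\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\noindent\ignorespaces}
\newcommand{\pf}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\title{Anything Goes for Causal Narratives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A narrative is a causal model that the public fits to long-run data. It thereby maps action frequencies into beliefs about consequences. We determine exactly which maps arise in this way. Perfect causal graphs are known to predict the status quo correctly. We show that, up to uniform approximation, this and continuity are their only implications: every continuous map with that property is approximated by one fixed causal chain, and every strictly positive polynomial one is generated exactly. This is a Sonnenschein--Mantel--Debreu theorem for causal misperceptions. Chains with $n$ variables approximate positive Lipschitz maps with that property at rate $n^{-1/2}$, and arbitrary graphs cannot improve the exponent. Narratives can therefore sustain any finite number of equilibria, as well as cycles and chaos.
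\end{abstract}

\section{Introduction}

People who hold a wrong causal model still respond to evidence, and the evidence depends on which policies have been tried. Take a voter who believes that
\[
\text{sanctions}\ \rightarrow\ \text{nationalism abroad}\ \rightarrow\ \text{regime stability}.
\]
She estimates two correlations and combines them. When sanctions become more frequent, the correlations change, and so does her conclusion.

Building on Spiegler (2016), Eliaz and Spiegler (2018) represent such a narrative by a directed acyclic graph (DAG), and they base an equilibrium theory of public opinion on this feedback. In that theory a narrative matters only through its \emph{belief rule}: the map from long-run action frequencies to the perceived consequences of each action.

What does causal structure imply about this map? One restriction is known. If the DAG is perfect, as every chain is, the public correctly predicts the consequences of continuing the current policy. This property is called no status-quo distortion (NSQD). Eliaz and Spiegler derive polarization from NSQD and a richness condition, and they point out that this argument needs nothing else from causal models. Their finer predictions (diminishing returns, uniqueness and a centrist bias) concern narratives with three variables. They leave the beliefs induced by longer narratives as an open problem.

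We characterize the belief rules of all narratives, for any finite sets of actions and consequences and any full-support true relation between them. Call a function regular if it is a polynomial divided by a product of linear forms with positive coefficients. Theorem~\ref{exact} says that narratives induce exactly the positive regular rules. It also says that perfect DAGs, and even chains, induce exactly the positive regular rules that satisfy NSQD. Regularity disappears under uniform limits, which leaves continuity and NSQD (Theorem~\ref{dense}). Theorem~\ref{length} shows how long a chain must be for a given accuracy. Section 5 draws the consequences for equilibrium.

The difficulty is that the narrative is chosen once, before the frequencies are known. Moreover, a fitted chain gets the distribution of each of its variables right, and this distribution is linear in the frequencies. So no variable in the chain can hold an accurate estimate of them. Our construction keeps the estimate in the \emph{difference} between two distant variables, each of which is pure noise.

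\head{Related literature}
Spiegler (2020) shows that perfection is the condition under which a DAG produces no systematic bias in estimates of individual variables. We show which distortions are compatible with this absence of bias. The closest economic work is Eliaz, Spiegler and Weiss (2021). They find the largest false correlation that a variance-preserving recursive linear model can generically produce, and show that it tends to one as the model grows. That exercise chooses a model to maximize one number at one objective distribution. Here one model must reproduce a whole function of the objective distribution. Ellis and Thysen (2021) derive testable implications of subjective DAGs over a given set of variables, whereas we leave the narrative's variables free. See Ambuehl, Bhui and Thysen (2026) for a survey of the field.

The form of our result follows Sonnenschein (1973), Mantel (1974) and Debreu (1974), with NSQD in the role of Walras' law. The closest mathematical work is Fritz and Rivera (2025), who use countercurrent heat exchange to approximate measure-preserving transformations by products of conditional expectations. Their result is approximate and concerns one probability measure. Ours is exact and holds simultaneously over a simplex of measures. It also parallels the Bernoulli factory theorems of Keane and O'Brien (1994) and Mossel and Peres (2005), whose algorithms face no constraint on the distribution of their memory.

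Three devices in the proof come from computer science: undoing a computation (Bennett (1973)), computing in memory that is already full (Buhrman et al.\ (2014)), and rounding to a randomly shifted grid (Saks and Zhou (1999)).

\section{The Model}

Let $A$ and $Y$ be finite sets of actions and consequences, each with at least two elements. The true effect of actions is a fixed conditional distribution $\nu(y\mid a)>0$. The long-run action frequencies are $\alpha\in\Delta(A)$, and $\mu_\alpha(y)=\sum_a\alpha_a\nu(y\mid a)$. Eliaz and Spiegler take $A=Y=\{0,1\}$ and $\nu(1\mid a)=\mu$.

\head{Narratives and belief rules}
Write $x_1=a$ and $x_n=y$. A \emph{narrative} has two parts. The first is a list of finite-valued auxiliary variables, described by a full-support conditional distribution $q(x_2,\dots,x_{n-1}\mid a,y)$. The second is a DAG $R$ on $\{1,\dots,n\}$ in which node $1$ has no parents. Neither part depends on $\alpha$.

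The objective distribution is $p=\alpha\nu q$. Let $R(i)$ be the set of parents of $i$. Fitting the DAG to $p$ gives $p_R(x)=\prod_i p(x_i\mid x_{R(i)})$, and hence the belief
\begin{equation}\label{rule}
b_\alpha(y\mid a)=\sum_{x_2,\dots,x_{n-1}}\ \prod_{i>1}p(x_i\mid x_{R(i)}).
\end{equation}
A factor with $1\in R(i)$ does not depend on $\alpha$, so (\ref{rule}) is defined on the whole simplex.

A DAG is \emph{perfect} if any two parents of a node are linked. A narrative is \emph{linear} if its DAG is $1\to2\to\cdots\to n$. Linear narratives are perfect.

\begin{definition}
A belief rule is a map $\alpha\mapsto b_\alpha$ from $\Delta(A)$ to $\Delta(Y)^A$. It is positive if $b_\alpha(y\mid a)>0$ for all $\alpha,a,y$. It satisfies NSQD if, for all $\alpha$ and $y$,
\[
\sum_a\alpha_a\,\big[b_\alpha(y\mid a)-\nu(y\mid a)\big]=0.
\]
\end{definition}

\begin{definition}
A positive form is a function $\sum_a\ell_a\alpha_a$ with all $\ell_a>0$. A function on the simplex is regular if it is a polynomial divided by a product of positive forms. A rule or a matrix is regular if its entries are.
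\end{definition}

\head{Policies and equilibrium}
When $Y=\{0,1\}$, a narrative with rule $b$ and a policy $d\in\Delta(A)$ give the anticipatory utility
\[
\sum_a d_a\,b_\alpha(1\mid a)-C(d-d^*),
\]
where $d^*$ is an interior ideal policy and $C$ is a cost function. Fix a menu of narratives and a set of feasible policies. As in Eliaz and Spiegler, $\alpha$ is an \emph{equilibrium} frequency if it is the mean policy under some distribution over the narrative-policy pairs that maximize this utility at $\alpha$.

\section{An Example: A Narrative that Changes Sides}

Let $A=Y=\{0,1\}$ and $\nu(1\mid a)=\frac12$, so that policy has no effect. Fix $r_1,\dots,r_k\in(0,1)$ and consider
\[
a\to z\to u_0\to u_1\to\cdots\to u_k\to z'\to y .
\]
The auxiliary variables take the values $\pm1$. Given $(a,y)$, they form a Markov chain with
\[
\Ex z=a-\tfrac12,\qquad \Ex z'=y-\tfrac12,\qquad \Ex u_j=0,
\]
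\[
\Ex zu_0=\Ex u_kz'=\tfrac14,\qquad \Ex u_{j-1}u_j=a-r_j .
\]
Along a chain of binary variables, the perceived effect is the product of the regression slopes. Therefore
\[
b_\alpha(1\mid1)-b_\alpha(1\mid0)=\frac{\prod_{j=1}^k(\alpha-r_j)}{64\,[1-(\alpha-\frac12)^2]},
\]
where $\alpha$ is the frequency of $a=1$. With $k=1$ and $r_1=\frac12$, the narrative supports whichever action has been taken more often. With larger $k$, it changes sides at any prescribed frequencies.

Each $u_j$ is independent of the action, but the correlation between neighbors is not. The fitted chain therefore behaves as if it drew a fresh action from $\alpha$ at every link. This is how a chain can sample the data. In the example, each sample weakens the perceived effect. The main task below is to sample without this loss.

\section{Analysis}

\subsection{The Beliefs that Narratives Induce}

\begin{theorem}\label{exact}
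Let $b$ be a belief rule.

\noindent(i) Some narrative induces $b$ if and only if $b$ is positive and regular.

\noindent(ii) The following are equivalent:
\begin{itemize}
\item[(a)] a linear narrative induces $b$;
\item[(b)] a narrative with a perfect DAG induces $b$;
\item[(c)] $b$ is positive and regular, and satisfies NSQD.
\end{itemize}
In (i) and in (ii)(b), the auxiliary variables can be taken to be binary.
\end{theorem}

\begin{proof}[Proof of necessity]
Each factor in (\ref{rule}) is a positive constant or a ratio of positive forms. Hence $b$ is positive and regular. Now let $R$ be perfect. Then $p_R$ and $p$ agree on every clique. This follows by induction along a topological order, because a clique with last node $i$ lies in $R(i)\cup\{i\}$, and $R(i)$ is itself a clique. In particular $p_R(y)=p(y)$, which is NSQD.
\end{proof}

Sufficiency is proved in the Appendix. The chain has three sections. The first converts the action into a uniformly distributed variable, from which the action can almost be recovered under the fitted model. The last does the same for the consequence, in reverse. The middle section applies an arbitrary positive regular doubly stochastic matrix $M(\alpha)$.

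The idea that perfect DAGs reduce to chains is due to Eliaz and Spiegler. Theorem~\ref{exact} identifies the rules that both classes generate. It also shows that \emph{any} narrative that satisfies NSQD is equivalent to a linear one, whatever its DAG. Since (c) is preserved by averaging, a finite population with different perfect narratives has the average beliefs of a single linear narrative.

\subsection{Anything Goes}

The next result takes limits. Its second part lets the whole objective distribution vary, and allows any number of variables of interest.

\begin{theorem}\label{dense}
(i) A belief rule is a uniform limit of rules induced by narratives if and only if it is continuous. It is a uniform limit of rules induced by linear narratives if and only if it is continuous and satisfies NSQD.

\noindent(ii) Let $S=S_1\times\cdots\times S_k$ be finite, and let $\mathcal K\subset\Delta(S)$ be a compact set of full-support distributions. Let $F:\mathcal K\to\Delta(S)$ be continuous, and suppose that $F(p)$ has the same marginal as $p$ on each $S_j$. For every $\varepsilon>0$ there are auxiliary variables, with a fixed full-support distribution given $s$, and a rooted directed tree on these variables and $s_1,\dots,s_k$, such that the fitted distribution of $s$ is within $\varepsilon$ of $F(p)$ for all $p\in\mathcal K$.
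\end{theorem}

Every perfect DAG distorts beliefs continuously and preserves the marginal of each variable. By part (ii), any distortion with these two properties can be imitated by a causal tree. By part (i), narratives can imitate every theory of belief formation that yields a continuous rule. This includes fitting a misspecified parametric model, as in Esponda and Pouzo (2016), whenever the best-fitting prediction is continuous in $\alpha$.

Part (i) also gives the limit of what long perfect narratives can promise in the setting of Eliaz and Spiegler. NSQD implies $b_\alpha(1\mid1)\le\min\{1,\mu/\alpha\}$, and one linear narrative comes within $\varepsilon$ of this bound at every $\alpha$.

\subsection{The Length of Narratives}

\begin{theorem}\label{length}
(i) Let $b$ be a positive Lipschitz rule that satisfies NSQD. There is a constant $C_b$ such that, for all large $n$, some linear narrative with at most $n$ variables induces a rule uniformly within $C_b/\sqrt n$ of $b$.

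\noindent(ii) Let $A=Y=\{0,1\}$ and $\nu(1\mid a)=\mu$. There are a positive Lipschitz rule $b$ that satisfies NSQD and a constant $c>0$ such that, for all large $n$, the rule of every narrative with at most $n$ variables is at uniform distance at least $c/(\sqrt n\log n)$ from $b$.
\end{theorem}

Part (ii) allows all DAGs. Thus chains are as efficient as arbitrary causal models for this class of rules, up to a logarithm. Both parts count variables and leave their numbers of values unrestricted. The proof also shows that length has observable implications: near $\alpha=\frac12$, the $k$th derivative of the perceived effect is at most $(Ckn)^{k/2}$ for $k\le n/64$, where $C$ is an absolute constant.

\section{Competing Narratives}

Let $A=Y=\{0,1\}$ and $\nu(1\mid a)=\mu$. Identify $\alpha$ and $d$ with the frequency of $a=1$. The cost is $\kappa(d-d^*)^2$, and the feasible policies form an interval that contains $d^*\pm1/(2\kappa)$.

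Under NSQD, $b_\alpha(1\mid a)=\mu+(a-\alpha)e(\alpha)$, where $e$ is the perceived effect. By Theorem~\ref{exact}, the effects of perfect narratives, and of linear ones, are exactly the regular functions with $-e^-<e<e^+$ on $[0,1]$, where
\[
e^+(\alpha)=\min\Big\{\frac{\mu}{\alpha},\frac{1-\mu}{1-\alpha}\Big\},\qquad
e^-(\alpha)=\min\Big\{\frac{\mu}{1-\alpha},\frac{1-\mu}{\alpha}\Big\}.
\]
Both bounds are continuous, with values in $(0,1]$. Call two narratives \emph{opposed} if their effects satisfy $e_r>0>e_l$ everywhere. Put
\[
\mathcal I=\{\alpha:\ -e^-(\alpha)<4\kappa(\alpha-d^*)<e^+(\alpha)\}.
\]

\begin{proposition}\label{eq}
The set $\mathcal I$ is an open interval around $d^*$. A set $Z$ is the set of equilibrium frequencies for some menu of two opposed linear narratives if and only if $Z$ is a nonempty finite subset of $\mathcal I$.
\end{proposition}

\begin{proof}
A narrative with effect $e$ is best paired with the policy $d^*+e/(2\kappa)$, which gives utility $U=\mu+e(d^*-\alpha)+e^2/(4\kappa)$. Write $h(\alpha)=4\kappa(\alpha-d^*)$. Then
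\[
U_r-U_l=(e_r-e_l)(e_r+e_l-h)/(4\kappa).
\]
If $U_r>U_l$ in equilibrium, then $\alpha=d_r$. This gives $h=2e_r>e_r+e_l$, a contradiction. The case $U_r<U_l$ is symmetric. If $U_r=U_l$, then $\alpha=(d_r+d_l)/2$, so equal weights form an equilibrium. The equilibrium set is therefore the zero set of $e_r+e_l-h$. This rational function is positive at $0$ and negative at $1$. Its zeros form a nonempty finite set, which lies in $\mathcal I$.

For $\alpha\le d^*+1/(4\kappa)$, the slope of $e^+$ is at most $1/(1-\alpha)\le4\kappa$. For larger $\alpha$ we have $h\ge1\ge e^+$. Hence $\{h\ge e^+\}$ is a closed interval that ends at $1$. Likewise $\{h\le-e^-\}$ is a closed interval that starts at $0$, and $\mathcal I$ is the gap between the two.

Given $Z=\{z_1,\dots,z_m\}\subset\mathcal I$, let $P(\alpha)=(\alpha-z_1)\prod_{j>1}(\alpha-z_j)^2$. For each $\alpha$, the numbers $t>0$ with $-e^-<h-tP<e^+$ form a nonempty interval. Indeed, small $t$ works on $\mathcal I$, while $P>0$ to the right of $\mathcal I$ and $P<0$ to its left. The inequalities are strict, so a partition of unity and the Weierstrass theorem give a positive polynomial $t(\alpha)$ that satisfies them. Put $f=h-tP$. Choose a polynomial $e_r$ with $\max\{0,f\}<e_r<\min\{e^+,f+e^-\}$, and let $e_l=f-e_r$. By Theorem~\ref{exact}, these are the effects of opposed linear narratives. Finally, $e_r+e_l-h=-tP$ vanishes exactly on $Z$.
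\end{proof}

All these equilibria are polarized, with one policy on each side of $d^*$. But there can be any finite number of them, and they can lie on either side of $d^*$. Uniqueness and the centrist bias thus depend on which narratives are available.

With more actions, the dynamics are unrestricted too. Let $A$ be arbitrary, and keep $Y=\{0,1\}$ and $\nu(1\mid a)=\mu$. Let every $d\in\Delta(A)$ be feasible, at cost $\kappa\|d-d^*\|_2^2$.

\begin{proposition}
Let $\Phi:\Delta(A)\to\Delta(A)$ be a polynomial map with $\|\Phi(\alpha)-d^*\|_\infty<\min\{\mu,1-\mu\}/(4\kappa)$ for all $\alpha$. There is a linear narrative whose optimal policy at every $\alpha$ is $\Phi(\alpha)$.
\end{proposition}

\begin{proof}
Put $w=2\kappa(\Phi-d^*)$ and $b_\alpha(1\mid a)=\mu+w_a-\alpha\cdot w$. This rule is positive and polynomial, and it satisfies NSQD. By Theorem~\ref{exact}, a linear narrative induces it. Anticipatory utility equals $-\kappa\|d-\Phi(\alpha)\|_2^2$ plus a term that does not depend on $d$.
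\end{proof}

Suppose that frequencies drift toward the current policy, so that $\dot\alpha=\Phi(\alpha)-\alpha$. After rescaling, any smooth vector field on a ball can be placed near $d^*$ and approximated in $C^1$ by such a system. Hyperbolic invariant sets survive this approximation. Hence one unchanging narrative can produce an attracting policy cycle with three actions, and a chaotic horseshoe with four.

\section{Conclusion}

We have found all the belief rules that causal narratives generate. The assumption that people fit a causal model to correct data implies little more than continuity, and perfection adds only NSQD. Sharper predictions must come from assumptions about the available variables, the size of narratives, or the way in which narratives are selected.

Two technical questions remain. Our chains use variables with many values, and we do not know which rules arise when the number of values is bounded. There is also a logarithmic gap between the two parts of Theorem~\ref{length}.

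\section*{Appendix: Proofs}

Let $S$ be a finite set of at least two states, and let $s$ have distribution $p\in\Delta=\Delta(S)$. For Theorem~\ref{exact} we will take $S=A$ and $p=\alpha$. All variables have finitely many values, and their distribution given $s$ does not depend on $p$. We write $\mathbf e_s$ for a unit vector, $\one$ for a column of ones, and $J$ for the $L\times L$ matrix with entries $1/L$.

A \emph{chain} $z_0,\dots,z_m$ is specified by the distribution of each adjacent pair in each state. These must agree on overlaps, and each value of each variable must have positive probability in each state. The variables can then be realized jointly as a Markov chain given $s$. It has full support if all the pair distributions do. The \emph{fitted matrix} is the product of the transition matrices $p(z_i\mid z_{i-1})$. It is a regular function of $p$.

A variable is \emph{neutral} if its distribution is the same in all states. A \emph{relay} is a chain whose two ends are uniform on $[L]=\{1,\dots,L\}$ in every state, and in which every link contains a neutral variable. A \emph{program} is a relay whose variables are all neutral. A link of a program is thus a family of kernels $(M_s)_{s\in S}$, each carrying one fixed distribution to the next, and its fitted transition is $\sum_sp_sM_s$. The fitted program therefore runs as if an independent $s\sim p$ were drawn at each link.

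When $L=2$ we label the values $\pm1$. The fitted matrix of a relay is then $J+f(I-J)$, and we call $f$ its \emph{correlation}.

\begin{lemma}\label{closure}
The fitted matrices of relays on $[L]$ form a convex set that contains $J$ and is closed under products. If $M$ is in this set and $0<\lambda<1$, then $J+\lambda(M-J)$ is the fitted matrix of a full-support relay of the same length.
\end{lemma}

\begin{proof}
Independent ends give $J$, and concatenation gives products. To mix relays, first repeat neutral variables until the relays have equal length and are neutral at all even positions. Draw a label independently of $s$ to select a relay, and attach the label to every variable. Add a link at each end that drops the label.

For the last claim, suppose there are $m$ links, and let $(1-\eta)^m=\lambda$. In each state, mix every pair distribution with the product of its marginals, with weight $\eta$ on the product. One of the two variables is neutral, so the unconditional pair distribution becomes $(1-\eta)p(z,z')+\eta p(z)p(z')$. The fitted chain now forgets its past with probability $\eta$ at each link.
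\end{proof}

The next lemma lets a chain sample the data with little loss.

\begin{lemma}\label{program}
(a) Every continuous doubly stochastic $L\times L$ matrix $M(p)$ is a uniform limit of fitted matrices of programs.

\noindent(b) There is $c>0$ such that every Lipschitz $f:\Delta\to[-c,c]$ is uniformly within $O(N^{-1/2})$ of the correlation of a program with $2N+3$ links.
\end{lemma}

\begin{proof}
Extend functions on $\Delta$ to $\mathbb R^S$ by nearest-point projection.

(a) Take integers $N$ and $m$, and a multiple $H>4(N+m)$ of $m$. Divide the torus $(\mathbb Z/H\mathbb Z)^S$ into cells $o+\{0,\dots,m-1\}^S$, indexed by their corners $o$. Each intermediate variable consists of a point $h$ of the torus and one register $\omega_o\in[L]$ for every cell. The links are as follows.
\begin{enumerate}
\item Given the first variable $u$, draw $h$ uniformly. Put $u$ in the register of the cell that contains $h$. Fill the other registers uniformly and independently.
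\item In each of $N$ links, add $\mathbf e_s$ to $h$.
\item Update the registers independently, applying $M((h-o)/N)$ to $\omega_o$. Here $h-o$ is represented in $(-H/2,H/2]^S$.
\item In each of $N$ links, subtract $\mathbf e_s$ from $h$.
\item Let the last variable $u'$ be the register of the cell that contains $h$.
\end{enumerate}
In every state, each link carries the uniform distribution to the uniform distribution. So this is a program.

In the fitted program, let $w$ be the initial position of $h$ within its cell, and let $K$ and $K'$ be the totals added and subtracted. These three are independent of each other and of $u$. The position $w$ is uniform, and $K,K'$ are multinomial with parameters $(N,p)$. The register that holds $u$ is updated by $M((w+K)/N)$. The point $h$ ends in its initial cell, except with probability at most
\[
\sum_s\Ex|K_s-K'_s|/m\le|S|\sqrt N/m.
\]
Take $m=\lceil N^{3/4}\rceil$. This bound then tends to zero, and $(w+K)/N\to p$ in probability, uniformly in $p$. Uniform continuity of $M$ proves (a).

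(b) Let $L=2$ and $m=\lceil B\sqrt N\rceil$, where $B$ is a large constant. Fix a nonzero Lipschitz $\Psi:\mathbb R^S\to[0,1]$ that vanishes outside $(0,1)^S$, and put $\psi(w)=\Psi(w/m)$. Define
\[
c_N(p)=\Ex\,\psi(w)\psi(w+K-K').
\]
This differs from $\Ex\psi(w)^2$ by $O(1/B)$. So for large $B$ and $N$ we have $c_N\ge c:=\frac12\int\Psi^2$.

We claim that $c_N$ is Lipschitz, uniformly in $N$. Let $\tau_s$ be translation by $\mathbf e_s$ on $\ell^2(\mathbb Z^S)$. Put $\tau_p=\sum_sp_s\tau_s$ and $\chi=\tau_p^{N-1}\psi$. Then $c_N=m^{-|S|}\|\tau_p^N\psi\|^2$, and its derivative in the direction $\mathbf e_s-\mathbf e_t$ is
\[
\frac{2N}{m^{|S|}}\langle\tau_p\chi,\tau_s\chi-\tau_t\chi\rangle
=\frac{N}{m^{|S|}}\sum_ip_i\big(\|\tau_i\chi-\tau_t\chi\|^2-\|\tau_i\chi-\tau_s\chi\|^2\big).
\]
Since $\tau_p$ is a contraction that commutes with translations, $\|\tau_i\chi-\tau_s\chi\|^2\le\|\tau_i\psi-\tau_s\psi\|^2=O(m^{|S|-2})$. The derivative is thus $O(N/m^2)=O(1)$, as claimed.

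It follows that $\tilde f=f/c_N$ has values in $[-1,1]$ and is Lipschitz, uniformly in $N$. Run the program from (a) with $M=J+\tilde f(I-J)$, but change its first and last links. Given the adjacent variable $(h,\omega)$, let the end variable be a sign with mean $\omega_o\psi(h-o)$, where $o$ is the cell of $h$. Both ends remain uniform. Runs that finish in another cell contribute zero to the correlation, because the registers start as independent fair signs. The correlation is therefore
\[
\Ex\big[\psi(w)\psi(w+K-K')\tilde f((w+K)/N)\big]=c_N(p)\tilde f(p)+O(N^{-1/2}).\qedhere
\]
\end{proof}

We now remove the approximation error.

\begin{lemma}\label{relay}
Every regular, strictly positive, doubly stochastic matrix $M(p)$ is the fitted matrix of a full-support relay.
\end{lemma}

\begin{proof}
For a regular matrix $Z$ with zero row and column sums, and for a regular function $f$, define
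\begin{align*}
\gamma(Z)&=\inf\{t>0:\ J+Z/t\text{ is the fitted matrix of a relay}\},\\
\|f\|_*&=\inf\{t>0:\ f/t\text{ is the correlation of a relay}\}.
\end{align*}
By Lemma~\ref{closure}, both are sublinear, and it suffices to prove $\gamma(M-J)<1$.

\head{Step 1: Both quantities are finite}
A single link gives any affine correlation with values in $[-1,1]$. Correlations multiply under concatenation. Hence $\|\cdot\|_*$ is symmetric, submultiplicative, and finite on polynomials.

Let $\ell$ be a positive form, scaled so that all $\ell_s<1$, and let $c=\min_s\ell_s$. Consider a relay $u,z,u'$ with $z\in\{-1,0,1\}$. In state $s$, give $(u,z)$ probability $(\ell_s+cuz)/4$ if $z\ne0$, and $(1-\ell_s)/2$ if $z=0$. Give $(u',z)$ the same distribution. The correlation is $c^2/\ell(p)$. Thus $\|\cdot\|_*$ is finite on all regular functions.

Put $\varphi_i(u)=1\{u=i\}-1/L$ for $u\in[L]$. From $u$, draw a sign with mean $\varphi_i(u)$. Pass it through a relay with correlation $f$ to get a sign $\sigma$. Then draw $u'$ with probability $(1+\sigma\varphi_j(u'))/L$. This relay has the fitted matrix
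\begin{equation}\label{rankone}
J+f\varphi_i\varphi_j^{\top}/L.
\end{equation}
Since $Z=\sum_{i,j}Z_{ij}\varphi_i\varphi_j^\top$, we get
\begin{equation}\label{entry}
\gamma(Z)\le L\sum_{i,j}\|Z_{ij}\|_*<\infty .
\end{equation}
In particular, $\gamma$ and $\|\cdot\|_*$ are continuous on finite-dimensional spaces.

\head{Step 2: A bound for smoothed polynomials}
Let $r=|S|-1$ and $0<\eta<1$. Define $\Gamma f(p)=\Ex f((1-\eta)p+\eta\beta)$, where $\beta$ is uniform on $\Delta$. We show that for every polynomial $f$, of any degree,
\begin{equation}\label{smooth}
\|\Gamma f\|_*\le r!\,\eta^{-r}\|f\|_\infty .
\end{equation}
Assume $\|f\|_\infty=1$, and let $N'=\lceil\eta N\rceil$. Identify a count vector of known total with its first $r$ coordinates, viewed in $G=(\mathbb Z/(N+1)\mathbb Z)^r$.

Consider the following program. Start with a sign and adjoin a uniform $h\in G$. Redraw the sign unless $h$ is a count vector of total $N'$. Add $\mathbf e_s$ to $h$ in each of $N-N'$ links. If $h$ is now a count vector of total $N$, multiply the sign by a random sign with mean $f(h/N)$. Finally, drop $h$. The correlation is
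\[
\binom{N'+r}{r}(N+1)^{-r}\ \Ex f\big((W+K)/N\big).
\]
Here $W$ is uniform on the count vectors of total $N'$, and $K$ is an independent multinomial with parameters $(N-N',p)$.

As $N\to\infty$, the prefactor tends to $\eta^r/r!$. The expectation is a polynomial in $p$ of degree at most $\deg f$, and it tends pointwise to $\Gamma f$. Continuity of $\|\cdot\|_*$ on polynomials of bounded degree gives (\ref{smooth}).

\head{Step 3: Polynomial matrices}
Let $P$ be polynomial and doubly stochastic. We show that $\gamma(P-J)\le1$. By Lemma~\ref{program}(a), some program has a fitted matrix $F$ whose entries are within $\delta$ of those of $P$. This matrix is polynomial. Write
\[
P-J=(\Gamma F-J)+\Gamma(P-F)+(P-\Gamma P).
\]
For fixed $\beta$, the matrix $F((1-\eta)p+\eta\beta)$ also comes from a program: replace each kernel $M_s$ by $(1-\eta)M_s+\eta\sum_t\beta_tM_t$. These matrices have bounded degree, so Jensen's inequality gives $\gamma(\Gamma F-J)\le1$. By (\ref{entry}) and (\ref{smooth}),
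\[
\gamma(P-J)\le1+L^3r!\,\eta^{-r}\delta+\gamma(P-\Gamma P).
\]
Let $\delta\to0$, and then let $\eta\to0$. The last term vanishes because $\Gamma P\to P$ among polynomials of degree at most $\deg P$. This proves the claim. Its case $L=2$ says that $\|f\|_*\le\|f\|_\infty$ for every polynomial $f$.

\head{Step 4: Regular matrices}
Let $Q$ be a product of positive forms such that $QM$ is polynomial, scaled so that $0<Q<1$. Choose $\lambda\in(0,1)$ with $J+(M-J)/\lambda\ge0$. The matrix $Z_j=[1-(1-Q)^j](M-J)$ is polynomial, and $J+Z_j/\lambda$ is doubly stochastic. So $\gamma(Z_j)\le\lambda$ by Step 3. By (\ref{entry}) and submultiplicativity,
\[
\gamma\big((1-Q)^j(M-J)\big)=O\big(\|1-Q\|_\infty^j\big)\to0 .
\]
Hence $\gamma(M-J)\le\lambda<1$.
\end{proof}

Next we connect an arbitrary variable to a uniform one.

\begin{lemma}\label{encoder}
Let $\xi$ be a variable with $k\ge2$ values, and let $\delta>0$. There is a chain $z,\dots,u$ that is drawn given $\xi$, has full support given $\xi$, and has $u$ uniform given $\xi$, such that the fitted matrix $E$ of $\xi\to z\to\cdots\to u$ has the following properties.

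\noindent(a) For some Lipschitz stochastic matrix $T(p)$, all entries of $ET-I$ are at most $\delta$ in absolute value on $\Delta$.

\noindent(b) For some polynomial matrix $E^+(p)$, we have $EE^+=I$.
\end{lemma}

\begin{proof}
Label the values of $\xi$ by $0,\dots,k-1$. Let $z$ equal $\xi$ with probability $1-\eta$, and be uniform otherwise. This kernel is a constant invertible matrix $D$, and $\rho_j:=p(z=j)\ge\eta/k$.

\head{Step 1: Merging the values slowly}
Let $w$ be independent and uniform on $[m]$, and let $\tau=m(k-1)$. Define
\[
x_t=w+\min\{mz+t,\ \tau\},\qquad t=0,\dots,\tau .
\]
Then $x_\tau$ is uniform given $\xi$. Each possible value of $x_t$ has probability in $(0,1/m]$ given $\xi$.

Let $\mathcal P_t$ be the partition of $[0,1]$ into consecutive intervals whose lengths are the unconditional probabilities of the values of $x_t$, in increasing order. Since $x_{t+1}-x_t\in\{0,1\}$, the support of $(x_t,x_{t+1})$ is totally ordered. The probability of a pair of values is therefore the length of the intersection of their intervals.

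So the fitted chain can be generated as follows. Draw $U_0$ uniformly on $[0,1]$. Draw $U_t$ uniformly from the interval of $\mathcal P_t$ that contains $U_{t-1}$. Let $x_t$ be the label of the interval of $\mathcal P_t$ that contains $U_t$. The event $z=j$ corresponds to $U_0\in I_j$, where $I_0,\dots,I_{k-1}$ are consecutive intervals of lengths $\rho_j$.

Let $P_t$ be conditional expectation with respect to $\mathcal P_t$ in $L^2[0,1]$, and let $\iota$ be the identity function. Then $\|\iota-P_t\iota\|\le1/m$. For any $f$, orthogonality gives
\[
\|\iota-P_tf\|^2\le\|\iota-P_t\iota\|^2+\|\iota-f\|^2.
\]
Iterating, as in Sen (2012), we get $\|\iota-P_\tau\cdots P_1\iota\|^2\le k/m$. Each $U_t$ is uniform, and $\Ex[U_0\mid U_\tau]=(P_\tau\cdots P_1\iota)(U_\tau)$. Hence
\[
\Ex(U_\tau-U_0)^2=2\langle\iota,\iota-P_\tau\cdots P_1\iota\rangle\le2\sqrt{k/m}.
\]
To leave $I_j$, the point must start within $\varepsilon$ of an endpoint or move by at least $\varepsilon$. So for every $\varepsilon>0$ and every $p$,
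\[
\Pr(U_\tau\notin I_j\mid U_0\in I_j)\le\frac k\eta\Big(2\varepsilon+\frac{2\sqrt{k/m}}{\varepsilon^2}\Big).
\]
Let $T(x,j)$ be the fraction of the interval of $\mathcal P_\tau$ with label $x$ that lies in $I_j$. This is Lipschitz in $p$, and
\[
(ET)(\xi,j)=\sum_zD(\xi,z)\Pr(U_\tau\in I_j\mid U_0\in I_z).
\]
Taking $\eta$ small, then $\varepsilon$ small, and then $m$ large gives (a) with $\delta/2$.

\head{Step 2: Full support}
Given $\xi$, mix each pair distribution from $(z,x_0)$ onward with the product of its marginals, using a small weight. The marginals are unchanged and are bounded away from zero on $\Delta$. So $E$ changes by a uniformly small amount, and (a) still holds.

\head{Step 3: An exact inverse}
Attach a tag $v_t\in\{0,\dots,k-1\}$ to each $x_t$. For small $\lambda>0$, let $(z,x_0,v_0)$ have the following distribution given $\xi$:
\[
\frac{p(z,x_0\mid\xi)}{k}+\frac{\lambda}{mk}\Big(1\{z=v_0\}-\frac1k\Big).
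\]
It is positive and has the old marginal on $(z,x_0)$. It makes $v_0$ uniform and independent of $(x_0,\xi)$. In each later link, independently keep the tag with probability $\frac12$, and otherwise redraw it uniformly. Then $u=(x_\tau,v_\tau)$ is uniform given $\xi$. The fitted transition from $\xi$ to $x_\tau$ is unchanged, so (a) holds with a matrix $T$ that ignores the tag.

Put $\lambda'=2^{-\tau}\lambda$. Since $x_0$ has $mk$ values, the fitted transition from $z$ to $v_\tau$ is
\[
V=\operatorname{diag}(\rho)^{-1}\big[\lambda'I+(\rho-\lambda'\one)\one^\top/k\big].
\]
The matrix in brackets has the constant determinant $(\lambda')^{k-1}/k$. Hence $V^{-1}$ is polynomial. Let $W$ be the zero-one matrix that reads $v_\tau$ from $u$. Then $EW=DV$, so $E^+=WV^{-1}D^{-1}$ satisfies (b).
\end{proof}

Let $\xi$ and $\zeta$ be variables, each with at least two values. Their distributions $\pi(p)$ and $\pi'(p)$ are linear in $p$. Call a matrix $g_p(\xi,\zeta)$ \emph{admissible} if $\pi^\top g=\one^\top$ and $g\pi'=\one$.

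\begin{lemma}\label{poly}
A continuous nonnegative admissible matrix on a compact set $\mathcal K\subseteq\Delta$ is a uniform limit on $\mathcal K$ of polynomial matrices that are admissible and strictly positive on all of $\Delta$.
\end{lemma}

\begin{proof}
The map $G\mapsto(I-\one\pi^\top)G(I-\pi'\one^\top)$ projects onto the matrices with $\pi^\top G=0$ and $G\pi'=0$. It takes polynomials to polynomials. Extend $g-\one\one^\top$ continuously to $\Delta$ and project it, obtaining $G$. Divide $G$ by $\max\{1,-\min_{\xi,\zeta}G(\xi,\zeta)\}$. Neither operation changes the values on $\mathcal K$, and all entries are now at least $-1$. Multiply by $1-\varepsilon$, approximate closely by a polynomial, project again, and add $\one\one^\top$.
\end{proof}

\begin{proposition}\label{coupling}
Let $g$ be regular, strictly positive and admissible on $\Delta$. There are intermediate variables, with full support given $(s,\xi,\zeta)$, such that the fitted transition of $\xi\to\cdots\to\zeta$ equals $g_p(\xi,\zeta)\pi'(\zeta)$ for every $p$.
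\end{proposition}

\begin{proof}
Apply Lemma~\ref{encoder} to $\xi$ and to $\zeta$, and mark the objects for $\zeta$ with a prime. By adjoining independent uniform coordinates, we may assume that $u$ and $u'$ both take values in $[L]$. Fitted chains have correct marginals, so
\begin{equation}\label{marg}
\pi^\top E=\pi'^\top E'=\one^\top/L .
\end{equation}
Join the first chain, a full-support relay with fitted matrix $M$, and the second chain in reverse. Given $(s,\xi,\zeta)$, the pair distributions of the intermediate variables are positive and agree on overlaps, because $u$ and $u'$ are uniform. So they have a full-support joint realization. By Bayes' rule, the fitted transition from $u'$ to $\zeta$ is $L\pi'(\zeta)E'(\zeta,u')$. By Lemma~\ref{relay}, it remains to find a regular, strictly positive, doubly stochastic solution $M$ of
\begin{equation}\label{solve}
EME'^\top=g/L.
\end{equation}

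For small $\delta$, put $B=T(ET)^{-1}$ and $B'=T'(E'T')^{-1}$. Then $EB=I$ and $B\one=\one$, and (\ref{marg}) gives $\one^\top B=L\pi^\top$. The same holds with primes. Hence
\begin{equation}\label{Mzero}
M_0=BgB'^\top/L
\end{equation}
solves (\ref{solve}) and has unit row and column sums. It is strictly positive for small $\delta$, because $T$ and $T'$ are stochastic and $(ET)^{-1}g(E'T')^{-\top}$ is uniformly close to $g$.

Now fix the two chains. Apply Lemma~\ref{poly} to $LM_0$, with uniform marginals. This gives a polynomial doubly stochastic $M_1$ arbitrarily close to $M_0$. The residual $G=g/L-EM_1E'^\top$ is regular and arbitrarily small. By (\ref{marg}), $\pi^\top G=0$ and $G\pi'=0$. Set
\[
M=M_1+E^+G(E'^+)^\top .
\]
This matrix is regular and solves (\ref{solve}). Its row and column sums equal one, because $\one^\top E^+=L\pi^\top$ and $\one^\top E'^+=L\pi'^\top$. It is strictly positive once $M_1$ is close enough to $M_0$.
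\end{proof}

\pf{Proof of sufficiency in Theorem~\ref{exact}}
Take $S=A$ and $p=\alpha$.

\head{Step 1: Linear narratives}
Suppose that $b$ satisfies (ii)(c). The matrix $g(a,y)=b_\alpha(y\mid a)/\mu_\alpha(y)$ is regular and strictly positive. It is admissible for $\xi=a$ and $\zeta=y$, by NSQD and because each $b_\alpha(\cdot\mid a)$ sums to one. Proposition~\ref{coupling} gives a linear narrative that induces $b$. Thus (c) implies (a), which implies (b).

\head{Step 2: Unrestricted narratives}
Let $b$ be positive and regular. Choose $0<\varepsilon<\min\nu$ and an integer $H$ such that $\eta=\varepsilon+1/H$ is small enough for $\tilde b=(b-\eta\nu)/(1-\eta)$ to be a positive rule. Identify the set of functions from $A$ to $Y$ with a cyclic group. By Lemma~\ref{relay}, there is a full-support relay from $u$ to $u'$ on this group with
\[
M(u,u')=\prod_a\tilde b_\alpha\big((u'-u)(a)\mid a\big).
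\]
Let $(t,t')$ be independent of $a$ and of the relay. Let it be uniform on the diagonal of $[H]^2$ with probability $1-\varepsilon$, and uniform off the diagonal otherwise. Put
\[
\theta(y\mid a,u,u')=(1-\varepsilon)1\{y=(u'-u)(a)\}+\varepsilon\nu(y\mid a).
\]
Draw $y$ from $\theta$ if $t\ne t'$, and from $(\nu-\varepsilon\theta)/(1-\varepsilon)$ if $t=t'$. The joint distribution has full support given $a$, and $p(y\mid a)=\nu(y\mid a)$. Conditioning on $y$ defines $q$.

In the DAG, let $a,u,t,t'$ have no parents. Keep the links of the relay, and give $y$ the parents $a,u,u',t,t'$. Under the fitted model, $t=t'$ has probability $1/H$, and the mean of $\theta$ given $a$ is $\bar\theta=(1-\varepsilon)\tilde b+\varepsilon\nu$. The induced rule is
\[
\Big(1-\frac1H\Big)\bar\theta+\frac{\nu-\varepsilon\bar\theta}{H(1-\varepsilon)}=(1-\eta)\tilde b+\eta\nu=b.
\]

\head{Step 3: Binary variables}
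Use independent noise to split the values of each auxiliary variable until their number is a power of two. This does not change (\ref{rule}). Replace the variable by its bits, joined by a complete DAG. Replace each old link by all links between the two blocks, treating $a$ and $y$ as blocks of one node. The factors of a block multiply to $p(x_i\mid x_{R(i)})$, so the rule is unchanged. If the old DAG is perfect, the parents of every new node form a clique. \hfill$\square$

\pf{Proof of Theorem~\ref{dense}}
(i) Continuity and NSQD survive uniform limits. Conversely, mix a continuous rule with $\nu$ and take Bernstein polynomials. This approximates it by positive polynomial rules, to which Theorem~\ref{exact}(i) applies. If the rule satisfies NSQD, apply Lemma~\ref{poly} and Proposition~\ref{coupling} to $g=b/\mu_\alpha$.

(ii) We may assume that each $S_j$ has at least two elements. Divide $[0,1]$, in a fixed order, into intervals of lengths $F(p)(s)$. Let $U$ be uniform on $[0,1]$, let $\hat s$ be the label of its interval, and let $\hat h=\lceil HU\rceil$ for a large integer $H$.

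Introduce an auxiliary variable $h$ that is uniform on $[H]$ and independent of $s$. The matrix
\[
g^j_p(s_j,h)=\Pr(\hat s_j=s_j\mid\hat h=h)/p(s_j)
\]
is continuous on $\mathcal K$. It is admissible because $F$ preserves marginals. By Lemma~\ref{poly} and Proposition~\ref{coupling}, there is a chain from $s_j$ to $h$ whose ends have a fitted joint distribution uniformly close to that of $(\hat s_j,\hat h)$.

Draw these $k$ chains independently given $(s,h)$, and direct the resulting tree away from $s_1$. Reversing a chain does not change its fitted joint distribution. Under the fitted tree, $s_1,\dots,s_k$ are independent given $h$. For all but at most $|S|$ of its values, $\hat h$ determines $\hat s$. So the total variation error is at most $|S|/H$ plus the errors of the $k$ chains. \hfill$\square$

\pf{Proof of Theorem~\ref{length}}
(i) Put $g=b/\mu_\alpha$, and fix the two outer chains as in Proposition~\ref{coupling}. The matrix $M_0$ in (\ref{Mzero}) is Lipschitz, strictly positive and doubly stochastic, and it solves (\ref{solve}). It suffices to approximate $M_0$ within $O(N^{-1/2})$ by full-support relays of length $O(N)$.

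Write $M_0=J+\lambda^2(\bar M-J)$, with $0<\lambda<1$ and $\bar M$ doubly stochastic. By Lemma~\ref{program}(a), fix a program whose fitted matrix $F$ is so close to $\bar M$ that the Lipschitz functions
\[
f_{ij}=\lambda L^3(\bar M-F)_{ij}/(1-\lambda)
\]
are bounded by the constant $c$ of Lemma~\ref{program}(b). Approximate each $f_{ij}$ by that lemma, and form the relay (\ref{rankone}). Mix these $L^2$ relays, each with weight $(1-\lambda)/L^2$, with the fixed program, which gets weight $\lambda$. The mixture has length $O(N)$, and its fitted matrix is $J+\lambda(\bar M-J)+O(N^{-1/2})$. The last part of Lemma~\ref{closure} turns it into a full-support relay with fitted matrix $M_0+O(N^{-1/2})$.

(ii) Take any narrative with at most $n$ variables, and let $e(\alpha)=b_\alpha(1\mid1)-b_\alpha(1\mid0)$. Each factor in (\ref{rule}) is constant or has the form
\[
\frac{\alpha\ell_1q_1(x_i)+(1-\alpha)\ell_0q_0(x_i)}{\alpha\ell_1+(1-\alpha)\ell_0},
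\]
where $\ell_a=p(x_{R(i)}\mid a)>0$ and $q_a=p(\cdot\mid x_{R(i)},a)$. So $e$ is holomorphic for $0<\operatorname{Re}\alpha<1$.

Let $\alpha=v+\mathrm it$ with $\frac14\le v\le\frac34$. Bound the modulus of the denominator from below by its real part. The sum over $x_i$ of the modulus of the factor is then at most
\[
\max\Big\{\frac{|\alpha|}{v},\frac{|1-\alpha|}{1-v}\Big\}\le\sqrt{1+16t^2}\le\exp(8t^2).
\]
Summing in reverse topological order gives $|e(\alpha)|\le2\exp(8nt^2)$. Apply Cauchy's estimate on a circle of radius $\sqrt{k/n}$. For an absolute constant $C$,
\begin{equation}\label{deriv}
|e^{(k)}(\alpha)|\le(Ckn)^{k/2}\qquad\text{for }\alpha\in[\tfrac38,\tfrac58]\text{ and }1\le k\le n/64 .
\end{equation}

As the target, take the rule $\mu+(a-\alpha)\bar e(\alpha)$ for $y=1$, where $\bar e(\alpha)=\mu(1-\mu)|\alpha-\frac12|$. It is positive and Lipschitz, and it satisfies NSQD. Let $k=\lceil\log n\rceil$ and $h=(2Ckn)^{-1/2}$. Consider central differences of order $2k$ at $\frac12$, with step $h$.

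For large $n$, (\ref{deriv}) shows that the difference of $e$ has modulus at most $1$. The second difference of $j\mapsto|j|$ on the integers is $2\cdot1\{j=0\}$. So the difference of $\bar e$ has modulus
\[
2\mu(1-\mu)\binom{2k-2}{k-1}h\ \ge\ c'\,4^kh/\sqrt k
\]
for some constant $c'>0$. The coefficients of the difference operator have total absolute value $4^k$. Therefore
\[
\|e-\bar e\|_\infty\ \ge\ c'h/\sqrt k-4^{-k}\ \ge\ \frac{2c}{\sqrt n\log n}
\]
for some $c>0$ and all large $n$. The distance between the two rules is at least half of this. \hfill$\square$

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Ambuehl, S., R. Bhui and H. Thysen (2026), ``Mental Models of Causal Structure in Economics and Psychology,'' arXiv:2603.29070.
\item Bennett, C. (1973), ``Logical Reversibility of Computation,'' \emph{IBM Journal of Research and Development} 17.
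\item Buhrman, H., R. Cleve, M. Kouck\'y, B. Loff and F. Speelman (2014), ``Computing with a Full Memory: Catalytic Space,'' \emph{Proceedings of STOC}.
\item Debreu, G. (1974), ``Excess Demand Functions,'' \emph{Journal of Mathematical Economics} 1.
\item Eliaz, K. and R. Spiegler (2018), ``A Model of Competing Narratives,'' arXiv:1811.04232. Revised version in \emph{American Economic Review} 110 (2020).
\item Eliaz, K., R. Spiegler and Y. Weiss (2021), ``Cheating with Models,'' \emph{American Economic Review: Insights} 3; arXiv:1911.01251.
\item Ellis, A. and H. Thysen (2021), ``Subjective Causality in Choice,'' arXiv:2106.05957.
\item Esponda, I. and D. Pouzo (2016), ``Berk--Nash Equilibrium: A Framework for Modeling Agents with Misspecified Models,'' \emph{Econometrica} 84.
\item Fritz, T. and N. Rivera (2025), ``Dynamics from Iterated Averaging,'' arXiv:2508.21416.
\item Keane, M. and G. O'Brien (1994), ``A Bernoulli Factory,'' \emph{ACM Transactions on Modeling and Computer Simulation} 4.
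\item Mantel, R. (1974), ``On the Characterization of Aggregate Excess Demand,'' \emph{Journal of Economic Theory} 7.
\item Mossel, E. and Y. Peres (2005), ``New Coins from Old: Computing with Unknown Bias,'' \emph{Combinatorica} 25.
\item Saks, M. and S. Zhou (1999), ``$\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$,'' \emph{Journal of Computer and System Sciences} 58.
\item Sen, P. (2012), ``Achieving the Han--Kobayashi Inner Bound for the Quantum Interference Channel,'' \emph{Proceedings of ISIT}.
\item Sonnenschein, H. (1973), ``Do Walras' Identity and Continuity Characterize the Class of Community Excess Demand Functions?'' \emph{Journal of Economic Theory} 6.
\item Spiegler, R. (2016), ``Bayesian Networks and Boundedly Rational Expectations,'' \emph{Quarterly Journal of Economics} 131.
\item Spiegler, R. (2020), ``Can Agents with Causal Misperceptions Be Systematically Fooled?'' \emph{Journal of the European Economic Association} 18.
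\end{list}

\end{document}
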